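\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\MV}{\mu_{\mathrm{MV}}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title[Non-ergodic limits of periodic horocycles]
{Non-ergodic Limits of Periodic Horocycles in $\HH(2)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika, Khalil and Smillie found periodic horocycles in the stratum $\HH(2)$
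whose uniform measures converge to a non-ergodic $\SL$-invariant measure. We
give a short proof of their theorem. It realizes as such a limit every
non-trivial convex combination of the Masur--Veech measure with the measure on
any one Teichm\"uller curve in $\HH(2)$. The hard step, the oscillation of the
Kontsevich--Zorich cocycle, is derived from the Mautner phenomenon and two
explicit $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and main results}
The group $G=\SL$ acts on the space $\HH_1=\HH_1(2)$ of unit area translation
surfaces of genus two with a single cone point, and preserves the Masur--Veech
probability measure $\MV$. Put
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\hat u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad U=\{u_s:s\in\R\}.
\]
By a \emph{Teichm\"uller curve} we mean a closed $G$-orbit $\VV\subset\HH_1$.
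It carries a unique $G$-invariant probability measure $\mu_\VV$.

On a homogeneous space, a probability measure that is a limit of ergodic
measures for a unipotent flow is ergodic under its own stabilizer~\cite{MS}.
Chaika, Khalil and Smillie~\cite[Theorem~1.1]{CKS} showed that the horocycle
flow on $\HH_1$ behaves differently. They proved the following statement for the
curve generated by the regular octagon and for one unspecified weight $p$.

\begin{thm}\label{thm:intro}
Let $\VV\subset\HH_1$ be any Teichm\"uller curve and let $0<p<1$. There are
periodic $U$-orbits in $\HH_1$ whose uniform probability measures converge
weak-$*$ to
\[
\mu_p:=p\,\mu_\VV+(1-p)\,\MV .
\]
\end{thm}

Each measure in the sequence is $U$-ergodic. The limit is $G$-invariant, and it
is ergodic for neither $U$ nor $G$ because $\mu_p(\VV)=p$. As in~\cite{CKS}, a
category argument gives a consequence for individual orbits.

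\begin{cor}\label{cor:nongen}
There is $f\in C_c(\HH_1)$ such that $\frac1T\int_0^Tf(u_sx)\,ds$ has no limit
as $T\to\infty$, for all $x$ in a dense $G_\delta$ subset of $\HH_1$.
\end{cor}

\subsection{Comparison with the original proof}
The plan of the proof is due to~\cite{CKS}. A periodic horocycle in $\VV$ is
moved off $\VV$ by a very small cylinder twist and is then expanded by $g_t$.
The displacement grows according to the Kontsevich--Zorich (KZ) cocycle. If the
growth is uneven enough along the horocycle, then one part stays close to $\VV$
while the rest escapes. Transversality keeps the escaping part off all
Teichm\"uller curves, and the theorem of Eskin, Mirzakhani and
Mohammadi~\cite{EMM} turns it into a multiple of $\MV$.

Most of the work in~\cite{CKS}, namely Sections~5--8, goes into the uneven
growth. It matches pieces of the horocycle whose geodesics shadow two specially
chosen closed geodesics. To control the resulting matrix products, it uses
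positivity of a Lyapunov exponent, Filip's regularity theorem, non-atomicity of
stationary measures, and Oseledets genericity along horocycles.

We need none of this. If the growth were comparable on a definite part of the
horocycle, then rescaling would produce a finite $U$-invariant measure on the
non-zero vectors of a flat plane bundle over $\VV$.
Proposition~\ref{prop:rigid} shows in about a page that no such measure exists.
The remaining steps are also shorter: transversality is checked in one chart,
and the parameters are selected by one convexity argument. We use no statement
from~\cite{CKS}. Like that paper, we do rely on~\cite{EMM}, and hence
on~\cite{EMi}, in the last step.

\subsection{Connections with other work}
Al-Saqban and Forni~\cite{AF} proved a central limit theorem with positive
variance for the KZ cocycle at a random base point, and suggested that it should
bear on~\cite{CKS}. Their proof uses exponential mixing and stochastic calculus.
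Chaika and Khalil~\cite{CK} studied $U$-invariant measures on
\emph{projectivized} flat bundles over Teichm\"uller curves, and proved
$g_t$-invariance by Ratner's method. That is the result closest in spirit to
Proposition~\ref{prop:rigid}, where it is the lengths of the vectors that
matter. Neither result is used below.

Two further ideas are borrowed. Using ergodicity on pairs of boundary points to
get an identity for an equivariant map is a classical device of rigidity theory;
see Sullivan~\cite{Su}. Using extremality of ergodic measures to remove an
average is due, in this setting, to Forni~\cite{Fo}.

\subsection{Outline of the article}
Section~\ref{sec:background} lists the results we quote and constructs the
horocycles. Section~\ref{sec:avoid} contains the transversality estimate.
Section~\ref{sec:sufficient} deduces Theorem~\ref{thm:intro} from a
non-concentration statement, Theorem~\ref{thm:spread}, which is proved in
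Section~\ref{sec:osc}.

\section{Background}\label{sec:background}

\subsection{Period coordinates and balanced paths}
A surface in $\HH(2)$ has no non-trivial translation automorphism. Otherwise it
would be a cyclic cover of a torus branched over exactly one point, which is
impossible because a loop around that point is a commutator. Thus $\HH(2)$ is a
manifold. Let $H$ be the first real cohomology of a genus two surface, with its
symplectic cup product. A period chart sends a surface to the pair
$(X,Y)=([dx],[dy])\in H\times H$. Changes of chart apply the same symplectic map
to $X$ and $Y$, and $G$ acts locally by taking linear combinations of $X$ and
$Y$. We fix any Riemannian metric $\norm{\cdot}$ on $\HH_1$.

A class $\beta\in H$ is \emph{balanced} at $(X,Y)$ if its cup products with $X$
and $Y$ vanish. It is then balanced at every $(X+a\beta,Y)$. We call
$q:\R\to\HH_1$ a \emph{balanced path} if in period charts it is locally of the
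form $a\mapsto(X+a\beta,Y)$ with $\beta\neq0$ balanced.

\subsection{Quoted results}
An orbit is closed exactly when its stabilizer is a lattice. On a surface in
such an orbit, parallel cylinders have commensurable moduli~\cite{Ve89,SW}. We
also use the following four facts.

\begin{enumerate}
\item[(A)] \emph{The Mautner phenomenon}~\cite{Mo}. In a unitary representation
of $G$, a vector fixed by $U$, or by all $g_t$, is fixed by $G$. So if $\Gamma$
is a lattice, both flows are ergodic on $G/\Gamma$. Equivalently, $\Gamma$ is
ergodic on $G/U=\R^2\setminus\{0\}$ and on $G/\{g_t\}$. Likewise $\MV$, which is
$G$-ergodic~\cite{Ma,Ve82}, is $U$-ergodic.

\item[(B)] \emph{Long closed horocycles}~\cite{Sa}. If $\nu$ is the uniform
probability measure on a periodic $U$-orbit in $G/\Gamma$, then $(g_t)_*\nu$
tends to the Haar probability measure as $t\to\infty$.

\item[(C)] \emph{Non-divergence} (\cite{EMa}; see \cite[Lemma~3.5]{AAEKMU}). For
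compact $F\subset\HH_1$, the measures $\int_0^1\delta_{g_tu_sx}\,ds$ with
$x\in F$ and $t\ge0$ form a tight family.

\item[(D)] \emph{Equidistribution} (\cite[Theorem~2.10,
Proposition~2.16]{EMM} with the classification in~\cite{Mc07}). There are
countably many Teichm\"uller curves in $\HH_1$. As $T\to\infty$, the measure
$\frac1T\int_0^T\!\int_0^1\delta_{g_tu_sx}\,ds\,dt$ tends to $\mu_{\VV'}$ if $x$
lies on a Teichm\"uller curve $\VV'$, and to $\MV$ if $x$ lies on none.
\end{enumerate}

\subsection{Twists of an L-shaped surface}
An \emph{L-shaped surface} is made from a rectangle $Q_1$, a rectangle $Q_2$
sharing its right side, and a rectangle $Q_3$ sharing its top side, by gluing
opposite boundary edges. Every Teichm\"uller curve in $\HH_1$ contains
one~\cite[\S1]{Mc05}, so we write $\VV=G\w_0$ with $\w_0$ L-shaped. Let $\Gamma$
be the stabilizer of $\w_0$. After applying some $g_t$ we may assume that $Q_1$
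is a square. Taking its side as the unit of length, let $b$ be the width of
$Q_2$ and $h$ the height of $Q_3$.

The horizontal cylinders are $Q_1\cup Q_2$ and $Q_3$. Let $\tau>0$ be a common
integer multiple of their ratios of circumference to height. Then $u_\tau$ lies
in $\Gamma$ and acts by Dehn twists in these cylinders. The vertical cylinders
$Q_1\cup Q_3$ and $Q_2$ give $\hat u_{\tau'}\in\Gamma$, with $\tau'>0$, in the
same way.

For \cite[Theorem~1.1]{CKS} one curve is enough, and \cite{Mc05} is not needed.
One can take $b=h=1$ and $\tau=\tau'=2$, since $u_2$ and $\hat u_2$ generate a
subgroup of finite index in $\mathrm{SL}_2(\Z)$.

Let $W\subset H$ be the plane of classes that are balanced at $\w_0$. Define
\[
\sigma=\big[\big((1+b)\mathbf 1_{Q_3}-h\mathbf 1_{Q_1\cup Q_2}\big)\,dy\big],
\qquad
\sigma'=\big[\big((1+h)\mathbf 1_{Q_2}-b\mathbf 1_{Q_1\cup Q_3}\big)\,dx\big].
\]
Both step functions have integral zero, so $\sigma,\sigma'\in W$. On the core
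curves of the two horizontal cylinders, the non-zero class $\sigma$ vanishes,
while $\sigma'$ takes the values $bh$ and $-b$. Hence $(\sigma,\sigma')$ is a
basis of $W$.

For $a\in\R$, let $\w_a$ be obtained from $\w_0$ by applying $u_{-ha}$ to the
cylinder $Q_1\cup Q_2$ and $u_{(1+b)a}$ to the cylinder $Q_3$. This is a tremor
in the sense of~\cite{CSW}. Heights and circumferences do not change, so
$u_\tau\w_a=\w_a$. If $(X_0,Y_0)$ are the periods of $\w_0$, then
\begin{equation}\label{eq:path}
q_{t,s}(a):=g_tu_s\w_a\quad\text{has periods}\quad
\big(e^t(X_0+sY_0)+ae^t\sigma,\ e^{-t}Y_0\big).
\end{equation}
So each $q_{t,s}$ is a balanced path with $q_{t,s}(0)\in\VV$.

\subsection{The KZ cocycle over $\VV$}
Each $\gamma\in\Gamma$ is the derivative of a unique affine automorphism
$\psi_\gamma$ of $\w_0$. Put $\rho(\gamma)=(\psi_\gamma^{-1})^*|_W$. These maps
preserve the cup product. Identifying $W$ with $\R^2$ by the basis
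$(\sigma,\sigma')$, we get a homomorphism $\rho:\Gamma\to\SL$.

\begin{lem}\label{lem:matrices}
With $\theta=b/(1+b)$ and $\theta'=h/(1+h)$, we have
$\rho(u_\tau)=u_{\theta\tau}$ and $\rho(\hat u_{\tau'})=\hat u_{\theta'\tau'}$.
\end{lem}

\begin{proof}
The multitwist $\psi=\psi_{u_\tau}$ acts on $\xi\in H$ by
\[
\psi^*\xi=\xi+\tau\sum_C
\frac{\xi(\text{core of }C)}{\text{circumference of }C}\,[\mathbf 1_C\,dy],
\]
where $C$ runs over the horizontal cylinders. Thus $\psi^*\sigma=\sigma$ and
\[
\psi^*\sigma'=\sigma'+\tau\Big[\Big(\frac{bh}{1+b}\mathbf 1_{Q_1\cup Q_2}
-b\mathbf 1_{Q_3}\Big)dy\Big]=\sigma'-\theta\tau\sigma .
\]
Inverting gives the first formula. Exchanging $x$ and $y$ gives the second.
\end{proof}

Let $E$ be the quotient of $G\times W$ by the relation
$(g\gamma,\xi)\sim(g,\rho(\gamma)\xi)$, $\gamma\in\Gamma$. It is a plane bundle
over $G/\Gamma=\VV$. The action $g'[g,\xi]=[g'g,\xi]$ of $G$ on $E$ is the
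balanced part of the KZ cocycle. We regard $[g,\xi]$ as the tangent vector
$(\xi,0)$ at $g\w_0$, which gives a continuous norm on $E$. By~\eqref{eq:path},
the initial speed of $q_{t,s}$ is
\begin{equation}\label{eq:speed}
\ell_t(s):=\norm{q_{t,s}'(0)}=\norm{[g_tu_s,e^t\sigma]}>0 .
\end{equation}

\subsection{Restatement of Theorem~\ref{thm:intro}}
Let $\PP$ be the uniform probability on $s\in[0,\tau]$, and let $\nu_{t,a}$ be
the law of $q_{t,s}(a)$ under $\PP$. This is the uniform measure on the periodic
$U$-orbit of $g_t\w_a$. Let $\mathcal P$ be the weak-$*$ closure of
$\{\nu_{t,a}:t\ge0,\ a\in\R\}$. The weak-$*$ topology on measures of mass at
most one is metrizable, so Theorem~\ref{thm:intro} follows from the next
statement.

\begin{thm}\label{thm:main}
For every $0<p<1$ we have $\mu_p\in\mathcal P$.
\end{thm}

All the surfaces $u_s\w_a$ lie in the compact torus of surfaces obtained by
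twisting the two horizontal cylinders of $\w_0$. Also
$\nu_{t,a}=\int\!\int_0^1\delta_{g_tu_sx}\,ds\,d\nu_{0,a}(x)$, by $U$-invariance
of $\nu_{0,a}$. So by (C), $\mathcal P$ is a tight compact set of $U$-invariant
probability measures. It is mapped into itself by $(g_t)_*$ for $t\geq0$.

\begin{proof}[Proof of Corollary~\ref{cor:nongen}]
Fix a metric for the weak-$*$ topology. Let $S_{p,n}$ be the open set of $x$
such that $\frac1T\int_0^T\delta_{u_sx}\,ds$ is at distance less than $1/n$ from
$\mu_p$ for some $T>n$. It contains all but finitely many of the orbits given by
Theorem~\ref{thm:intro}. Since $\mu_p$ has full support, $S_{p,n}$ is dense. Now
take the set $\bigcap_n(S_{1/3,n}\cap S_{2/3,n})$ and any $f$ with
$\mu_\VV(f)\neq\MV(f)$.
\end{proof}

\section{Avoiding Teichm\"uller curves}\label{sec:avoid}

A balanced path is transverse to the $G$-orbits, so a long one spends little
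time near any given piece of an orbit. The following is a local form of
\cite[Proposition~3.1]{CKS}.

\begin{prop}\label{prop:avoid}
For each $x\in\HH_1$ there are $R>1$ and an open neighborhood $N$ of the
identity in $G$ with the following property. For every $\e>0$ there is an open
set $O\supset Nx$ such that
\[
|\{a\in[0,A]:q(a)\in O\}|\le\e A
\]
whenever $q$ is a balanced path and $A\norm{q'(0)}>R$.
\end{prop}

\begin{proof}
Take a period chart around $x=(X_1,Y_1)$ and a Euclidean norm $|\cdot|$ on $H$.
Let $B_r$ be the open ball of radius $r$ about $x$ in $H\times H$. Let $\pi$ be
the projection of $H$ onto the balanced plane at $x$, with kernel spanned by
$X_1$ and $Y_1$. The balanced plane varies continuously. So we can choose $r$
such that $\overline{B_{2r}}$ lies in the chart and $|\pi\beta|\ge|\beta|/2$
whenever $\beta$ is balanced at a point of $B_{2r}$. A segment in $B_{2r}$ has
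Euclidean length at most $4r$, so there is $R>1$ such that
$q([0,A])\subset B_{2r}$ implies $A\norm{q'(0)}\le R$. Choose $N$ so small that
$Nx\subset\{(X,Y)\in B_r:\pi X=0\}$, and put
\[
O=\{(X,Y)\in B_r\cap\HH_1:|\pi X|<\e r/4\}.
\]

Suppose that $A\norm{q'(0)}>R$. Let $I$ be a component of
$\{a\in[0,A]:q(a)\in B_{2r}\}$ on which $q$ visits $O$, and let $(\beta,0)$ be
the constant velocity of $q$ on $I$. Since $I\ne[0,A]$, the segment
$q(\overline I)$ meets both $B_r$ and $\partial B_{2r}$. Hence
$|I|\ge r/|\beta|$. On $I$ the vector $\pi X$ moves along a line at constant
speed at least $|\beta|/2$. So the time spent in $O$ during $I$ is at most
$\e r/|\beta|\le\e|I|$. Summing over $I$ finishes the proof.
\end{proof}

\section{A sufficient condition}\label{sec:sufficient}

In this section we deduce Theorem~\ref{thm:main} from the following statement.
It takes the place of \cite[Theorem~4.1]{CKS} and is proved in
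Section~\ref{sec:osc}.

\begin{thm}\label{thm:spread}
For every $R>1$ we have $\sup_{c>0}\PP(c\le\ell_t\le Rc)\to0$ as $t\to\infty$.
\end{thm}

Fix $0<p<1$. Let $1/A_t$ be a $p$-quantile of $\ell_t$, so that
$\PP(A_t\ell_t<1)\le p\le\PP(A_t\ell_t\le1)$. Theorem~\ref{thm:spread} gives
\begin{equation}\label{eq:split}
\lim_{t\to\infty}\PP(A_t\ell_t\le R)=p\qquad\text{for every }R>0 .
\end{equation}
Thus $A_t\ell_t(s)$ is very small for a proportion $p$ of the parameters $s$,
and very large for the rest. The next two lemmas treat these two parts.

\subsection{Accumulation on $\VV$}

\begin{lem}\label{lem:short}
If $t_n\to\infty$, $a_n\in[0,A_{t_n}]$ and $\nu_{t_n,a_n}\to\nu$, then
$\nu(\VV)\ge p$.
\end{lem}

\begin{proof}
Given $\e>0$, tightness gives a compact $K\subset\VV$ with
$\nu_{t,0}(K)\ge1-\e$ for all $t\geq 0$. Let $K'$ be a compact neighborhood of
$K$ in $\HH_1$. Covering $K$ by finitely many charts, we find $\delta>0$ such
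that every balanced path with $q(0)\in K$ and $A\norm{q'(0)}\le\delta$ satisfies
$q([0,A])\subset K'$. By~\eqref{eq:split} with $R=\delta$,
\[
\nu(K')\ge\limsup_n\nu_{t_n,a_n}(K')\ge p-\e .
\]
Let $K'$ shrink to $K$, and then let $\e\to0$.
\end{proof}

\subsection{Averaging over the twist}
Put $\bar\nu_t=\frac1{A_t}\int_0^{A_t}\nu_{t,a}\,da$. By tightness, we can fix
$t_n\to\infty$ such that $\bar\nu_{t_n}$ converges to a $U$-invariant
probability measure $\bar\nu$.

\begin{lem}\label{lem:long}
The union of all Teichm\"uller curves has $\bar\nu$-measure at most $p$.
\end{lem}

\begin{proof}
Consider the part of $\bar\nu_t$ given by
\[
\lambda_t=\int_{\{A_t\ell_t>1\}}\frac1{A_t}\int_0^{A_t}
\delta_{q_{t,s}(a)}\,da\,d\PP(s).
\]
Along a subsequence, $\lambda_{t_n}\to\lambda\le\bar\nu$. By~\eqref{eq:split}
and tightness, $\lambda$ has mass $1-p$. For $x,R,N,\e,O$ as in
Proposition~\ref{prop:avoid}, we have
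\[
\lambda_t(O)\le\e+\PP(1<A_t\ell_t\le R).
\]
The last term tends to zero by~\eqref{eq:split}. As $O$ is open, we get
$\lambda(Nx)\le\lambda(O)\le\e$, and so $\lambda(Nx)=0$. Countably many sets
$Nx$ cover all the Teichm\"uller curves. Their union is therefore
$\lambda$-null, while $\bar\nu-\lambda$ has mass $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal P_p=\{\nu\in\mathcal P:\nu(\VV)\ge p\}$, and let $\mathcal C$ be
its closed convex hull. Since $\VV$ is closed, $\nu\mapsto\nu(\VV)$ is upper
semicontinuous on tight sets of probability measures. So $\mathcal P_p$ and
$\mathcal C$ are compact sets of $U$-invariant probability measures with
$\nu(\VV)\ge p$. Both are mapped into themselves by $(g_t)_*$ for $t\ge0$.

First, $\bar\nu\in\mathcal C$. Indeed, given a real $f\in C_c(\HH_1)$, choose
$a_n\in[0,A_{t_n}]$ with $\nu_{t_n,a_n}(f)\ge\bar\nu_{t_n}(f)$. A limit point
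$\nu$ of these measures lies in $\mathcal P_p$ by Lemma~\ref{lem:short}, and
$\nu(f)\ge\bar\nu(f)$. So no $f$ separates $\bar\nu$ from $\mathcal C$, and the
Hahn--Banach theorem applies.

Next, $\mu_p\in\mathcal C$. We now know that $\bar\nu(\VV)\ge p$. By
Lemma~\ref{lem:long}, $\bar\nu(\VV)=p$ and all other Teichm\"uller curves are
$\bar\nu$-null. By $U$-invariance, (D) and dominated convergence,
\[
\frac1T\int_0^T(g_t)_*\bar\nu\,dt
=\int\Big(\frac1T\int_0^T\!\!\int_0^1\delta_{g_tu_sx}\,ds\,dt\Big)d\bar\nu(x)
\longrightarrow\mu_p ,
\]
and the measures on the left lie in $\mathcal C$.

Finally, $\mu_p$ is an extreme point of $\mathcal C$. Suppose that
$\mu_p=(\nu_1+\nu_2)/2$ with $\nu_i\in\mathcal C$. Since $\mu_\VV$ and $\MV$ are
$U$-ergodic, $\nu_i=p_i\mu_\VV+(1-p_i)\MV$ for some $p_i$. The numbers $p_i$ are
at least $p$ and have average $p$, so $\nu_1=\nu_2=\mu_p$.

Milman's theorem~\cite[Theorem~3.25]{Ru} says that a compact subset of a locally
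convex space contains all extreme points of its closed convex hull, provided
that hull is compact. Hence $\mu_p\in\mathcal P_p$. \qed

\section{Oscillation of the KZ cocycle}\label{sec:osc}

Let $E^\times$ be the complement of the zero section in $E$.

\begin{prop}\label{prop:rigid}
If $m$ is a $U$-invariant Borel measure on $E^\times$ whose projection to $\VV$
is at most $\mu_\VV$, then $m=0$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:spread} from
Proposition~\ref{prop:rigid}}
Suppose that $\PP(c_n\le\ell_{t_n}\le Rc_n)\ge\delta>0$ for some $t_n\to\infty$
and $c_n>0$. Let $m_n$ be the law of
$[g_{t_n}u_s,e^{t_n}\sigma/c_n]\in E^\times$ under $\PP$. Since $\rho(u_\tau)$
fixes $\sigma$, this is the uniform measure on a periodic $U$-orbit in
$E^\times$. Its projection $\nu_{t_n,0}$ tends to $\mu_\VV$ by (B). So every
weak-$*$ limit point of $(m_n)$ on the locally compact space $E^\times$ is
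$U$-invariant and has projection at most $\mu_\VV$. By
Proposition~\ref{prop:rigid}, $m_n\to0$.

On the other hand, take a compact $K\subset\VV$ with
$\nu_{t_n,0}(K)\ge1-\delta/2$ for all $n$. The vectors over $K$ with norm in
$[1,R]$ form a compact subset of $E^\times$. By~\eqref{eq:speed}, every $m_n$
gives it mass at least $\delta/2$. This is a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:rigid}}
Suppose that $m\ne0$. We write $v\wedge w=v_1w_2-v_2w_1$, both on $\R^2$ and on
$W\cong\R^2$.

\medskip\noindent\emph{Step 1: passing to the plane.}
By (A), the projection of $m$ is a positive multiple of $\mu_\VV$. Disintegrate
$m$ over it, and identify the fiber over $g\w_0$ with $W$ by
$\xi\mapsto[g,\xi]$. We obtain probability measures $m_g$ on $W\setminus\{0\}$.
For each $\gamma\in\Gamma$ and $u\in U$ they satisfy
$m_{g\gamma^{-1}}=\rho(\gamma)_*m_g$ and $m_{ug}=m_g$ for almost every $g$. So,
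off a null set, $m_g$ depends only on $v=g^{-1}e_1\in\R^2$. Writing it as $m_v$,
we have
\begin{equation}\label{eq:equiv}
m_{\gamma v}=\rho(\gamma)_*m_v
\qquad\text{for all }\gamma\in\Gamma\text{ and almost all }v\in\R^2 .
\end{equation}

\medskip\noindent\emph{Step 2: for each $r>0$ and almost every $v$, the measures
$m_v$ and $m_{rv}$ are carried by one and the same line through $0$.}
For $\eta\in W$, put
\[
\Phi(v,\eta)=\iint\min(1,|\xi\wedge\xi'|)\,
\mathbf 1_{\{|\xi\wedge\eta|\le1,\ |\xi'\wedge\eta|\le1\}}\;
dm_v(\xi)\,dm_{rv}(\xi').
\]
If $\xi\wedge\xi'\ne0$, the two inequalities on $\eta$ define a parallelogram of
area $4/|\xi\wedge\xi'|$. Hence $0\le\Phi\le1$ and
$\int\Phi(v,\eta)\,d\eta\le4$, and this integral vanishes only if
$\xi\wedge\xi'=0$ almost surely. It therefore suffices to show that $\Phi=0$
almost everywhere.

By~\eqref{eq:equiv}, $\Phi(\gamma v,\rho(\gamma)\eta)=\Phi(v,\eta)$. So
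$[g,\eta]\mapsto\Phi(g^{-1}e_1,\eta)$ is a well-defined $U$-invariant function
on $E$. It is square integrable for the $G$-invariant measure given by $\mu_\VV$
on the base and area on the fibers. By (A) it is $G$-invariant, which means that
$\Phi$ does not depend on $v$. Then $\Phi$ is an integrable function on $W$ that
is invariant under the non-trivial shear $\rho(u_\tau)$. Such a function is
zero.

\medskip\noindent\emph{Step 3: a homogeneous equivariant map.}
In the line carrying $m_v$, let $[-\phi(v),\phi(v)]$ be the smallest closed
symmetric segment of $m_v$-measure at least $1/2$. This defines a measurable map
$\phi:\R^2\to(W\setminus\{0\})/\pm$ almost everywhere, with
$\phi(\gamma v)=\pm\rho(\gamma)\phi(v)$. By Step~2, $\phi(rv)$ is parallel to
$\phi(v)$. The ratio of their lengths is a $\Gamma$-invariant function of $v$,
so by (A) it is almost everywhere a constant $\chi(r)>0$. The function $\chi$ is
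measurable and multiplicative. Hence there is $\alpha\in\R$ such that, for each
$r>0$,
\[
\phi(rv)=\pm r^\alpha\phi(v)\qquad\text{for almost every }v .
\]

\medskip\noindent\emph{Step 4: an identity for pairs.}
The function $|\phi(v)\wedge\phi(w)|/|v\wedge w|^\alpha$ is symmetric and
$\Gamma$-invariant. It is also unchanged when $v$ and $w$ are separately
multiplied by positive scalars. Modulo these scalings, the pairs with
$v\wedge w>0$ form the space $G/\{g_t\}$. By (A), the function is almost
everywhere equal to a constant $C$. Replacing $v$ by $\gamma v$, we get for
almost every $(v,w)$
\begin{equation}\label{eq:pair}
|\rho(\gamma)\phi(v)\wedge\phi(w)|=C\,|\gamma v\wedge w|^\alpha
\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
If $C=0$, then almost all values of $\phi$ lie on one line, which must be
$\rho(\Gamma)$-invariant. The two matrices in Lemma~\ref{lem:matrices} have no
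common invariant line, so $C>0$. It follows that $\phi$ cannot map a set of
positive measure into a line through $0$. In particular its second coordinate
$\phi_2$ is non-zero almost everywhere.

\medskip\noindent\emph{Step 5: two growth rates.}
Fix a generic pair $(v,w)$. For $\gamma=u_\tau^j$, Lemma~\ref{lem:matrices}
turns~\eqref{eq:pair} into
\[
|\phi(v)\wedge\phi(w)+j\theta\tau\,\phi_2(v)\phi_2(w)|
=C\,|v\wedge w+j\tau v_2w_2|^\alpha .
\]
Both coefficients of $j$ are non-zero, so letting $j\to\infty$ gives $\alpha=1$.

Now let $\kappa=u_\tau\hat u_{\tau'}$. By Lemma~\ref{lem:matrices},
\[
2<\operatorname{tr}\rho(\kappa)=2+\theta\theta'\tau\tau'
<2+\tau\tau'=\operatorname{tr}\kappa .
\]
So the leading eigenvalues $\Lambda'$ of $\rho(\kappa)$ and $\Lambda$ of
$\kappa$ satisfy $1<\Lambda'<\Lambda$. For $\gamma=\kappa^j$, the left side
of~\eqref{eq:pair} is $O((\Lambda')^j)$. The right side is asymptotic to a
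positive multiple of $\Lambda^j$, because neither $v$ nor $w$ is an eigenvector
of $\kappa$. This contradiction proves Proposition~\ref{prop:rigid}, and with it
Theorems~\ref{thm:spread}, \ref{thm:main} and~\ref{thm:intro}. \qed

\section{Concluding remarks}

The inequality $\theta\theta'<1$ enters only in the last step, and some such
input is necessary. For the tautological bundle, where $\rho(\gamma)=\gamma$,
the measures $m_v=\delta_v$ satisfy~\eqref{eq:equiv}, and the analogue of
Proposition~\ref{prop:rigid} is false. Geometrically, a displacement along the
horocycle itself is expanded at the same rate everywhere.

Theorem~\ref{thm:spread} is obtained by compactness and comes with no rate. The
central limit theorem of~\cite{AF} suggests that $\log\ell_t$ spreads over a
range of order $\sqrt t$, but the construction needs only the qualitative
statement~\eqref{eq:split}.

\begin{thebibliography}{AAEKMU}

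\bibitem[AAEKMU]{AAEKMU}
H.~Al-Saqban, P.~Apisa, A.~Erchenko, O.~Khalil, S.~Mirzadeh and C.~Uyanik,
\emph{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff
dimension}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[AF]{AF}
H.~Al-Saqban and G.~Forni, \emph{A central limit theorem for the
Kontsevich--Zorich cocycle}, arXiv:2207.11760.

\bibitem[CK]{CK}
J.~Chaika and O.~Khalil, \emph{Veech surfaces and expanding twist tori on moduli
spaces of abelian differentials}, arXiv:2507.09775.

\bibitem[CKS]{CKS}
J.~Chaika, O.~Khalil and J.~Smillie, \emph{On the space of ergodic measures for
the horocycle flow on strata of abelian differentials}, arXiv:2104.00554.

\bibitem[CSW]{CSW}
J.~Chaika, J.~Smillie and B.~Weiss, \emph{Tremors and horocycle dynamics on the
moduli space of translation surfaces}, Ann. of Math. \textbf{204} (2026).

\bibitem[EMa]{EMa}
A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic
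Theory Dynam. Systems \textbf{21} (2001).

\bibitem[EMi]{EMi}
A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the
$\mathrm{SL}(2,\R)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127}
(2018).

\bibitem[EMM]{EMM}
A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and
orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of
Math. \textbf{182} (2015).

\bibitem[Fo]{Fo}
G.~Forni, \emph{Limits of geodesic push-forwards of horocycle invariant
measures}, arXiv:1908.11037.

\bibitem[Ma]{Ma}
H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann.
of Math. \textbf{115} (1982).

\bibitem[Mc05]{Mc05}
C.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin},
Math. Ann. \textbf{333} (2005).

\bibitem[Mc07]{Mc07}
C.~McMullen, \emph{Dynamics of $\SL$ over moduli space in genus two}, Ann. of
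Math. \textbf{165} (2007).

\bibitem[Mo]{Mo}
C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math.
\textbf{88} (1966).

\bibitem[MS]{MS}
S.~Mozes and N.~Shah, \emph{On the space of ergodic invariant measures of
unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[Ru]{Ru}
W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[Sa]{Sa}
P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow
and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981).

\bibitem[SW]{SW}
J.~Smillie and B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel
J. Math. \textbf{142} (2004).

\bibitem[Su]{Su}
D.~Sullivan, \emph{Discrete conformal groups and measurable dynamics}, Bull.
Amer. Math. Soc. \textbf{6} (1982).

\bibitem[Ve82]{Ve82}
W.~Veech, \emph{Gauss measures for transformations on the space of interval
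exchange maps}, Ann. of Math. \textbf{115} (1982).

\bibitem[Ve89]{Ve89}
W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an
application to triangular billiards}, Invent. Math. \textbf{97} (1989).

\end{thebibliography}

\end{document}
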